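\documentclass[11pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathbb E}

\title{A short proof of the embedding theorem for Ore-degree five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Csaba and Nagy-Gy\"orgy showed that, for large $n$, every $n$-vertex graph with minimum degree at least $2n/3$ contains every $n$-vertex graph with Ore-degree at most 5. We give a short proof, which uses neither the Regularity Lemma nor the Blow-up Lemma and has no extremal cases for the host graph.
\end{abstract}

\maketitle

\section{Notations}

Graphs are finite and simple. The order and the minimum degree of $G$ are $v(G)$ and $\delta(G)$, and $H\subset G$ means that $G$ contains a copy of $H$. The \emph{Ore-degree} $\theta(H)$ is the largest value of $\deg(x)+\deg(y)$ over the edges $xy$ of $H$, and is 0 if there is no edge. A vertex $v$ \emph{misses} $u$ if $uv$ is not an edge; in particular, $v$ misses itself.

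A \emph{$K_3$-factor} is a partition of the vertex set into triangles. If $v(G)=3k+r$ with $0\le r\le 2$, then a \emph{tiling} of $G$ is a partition of $V(G)$ into $k$ triangles and a clique $W$ of size $r$, called the \emph{remainder}. The constants in $O(\cdot)$ and $\Omega(\cdot)$ are absolute.

\section{Introduction}

Bollob\'as and Eldridge~\cite{BE} and Catlin~\cite{C} conjectured that an $n$-vertex graph of maximum degree $d$ is a subgraph of every $n$-vertex graph $G$ with $\delta(G)\ge (dn-1)/(d+1)$. The case $d=2$ is due to Aigner and Brandt~\cite{AB}; see also Alon and Fischer~\cite{AF}. Kostochka and Yu~\cite{KY} proposed that half of the Ore-degree can take the place of $d$. Csaba and Nagy-Gy\"orgy~\cite{CN} suggested that this half can even be rounded down, and proved the following.

\begin{theorem}[Csaba, Nagy-Gy\"orgy]\label{main}
For all sufficiently large $n$, if $H$ and $G$ are graphs of order $n$ with $\theta(H)\le 5$ and $\delta(G)\ge 2n/3$, then $H\subset G$.
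\end{theorem}

Their proof uses the Regularity Lemma, two versions of the Blow-up Lemma and a stability version of the P\'osa--Seymour conjecture, and it treats three types of extremal host graphs separately.

Recently Lin and Yang~\cite{LY} and, independently, Kim and Liu settled the Bollob\'as--Eldridge--Catlin conjecture for fixed $d$ and large $n$. Kim and Liu also obtained the Kostochka--Yu form for bounded Ore-degree; we follow the account of their work in~\cite{KX}. For Ore-degree 5 that form requires $\delta(G)\ge(5n-2)/7$, so these statements do not contain Theorem~\ref{main}.

We show that the exact degree bound is needed for one purpose only, namely to find a tiling.

\begin{theorem}\label{robust}
For all sufficiently large $n$, if $H$ and $G$ are graphs of order $n$ such that $\theta(H)\le 5$, $\delta(G)\ge 0.66n$ and $G$ has a tiling, then $H\subset G$.
\end{theorem}

Together with the Corr\'adi--Hajnal theorem this gives Theorem~\ref{main}, even under the weaker assumption $\delta(G)\ge(2n-1)/3$. Since there is room to spare in the constant $0.66$, extremal host graphs need no special attention.

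Let $F$ be the union of those components of $H$ that are not triangles. If $F$ is large, we embed it randomly apart from an independent set, and add this set by one application of Hall's theorem. If $F$ is bounded, we take a triangle factor of a bounded part of $G$ that shares as few edges as possible with the given tiling, and use it to make room for a complete tripartite graph containing $F$.

Several ingredients come from earlier work. The division into these two cases, the sampling of whole cliques in the first, and the use of a complete multipartite graph in the second appear in~\cite{LY}, where the large case is handled by the Regularity and Blow-up Lemmas. Removing an independent set and distributing the remaining small components randomly is the approach of~\cite{CN}. The estimate behind Lemma~\ref{pairs} is adapted from the proportional matchings of~\cite{CN,Cs,CSS}. Those papers apply it to a reduced graph, whereas we apply it to $G$ itself. Finding blow-ups through random samples and a theorem of Erd\H os follows Lang~\cite{L} and Lang and Sanhueza-Matamala~\cite{LS}. Shifting vertices along an auxiliary digraph is a familiar device in equitable coloring, see~\cite{KK}.

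Section~\ref{tools} lists our tools and deduces Theorem~\ref{main} from Theorem~\ref{robust}. Sections~\ref{large} and~\ref{bounded} deal with the two cases of Theorem~\ref{robust}.

\section{Tools for the proof}\label{tools}

Besides Hall's theorem and Azuma's inequality, we quote two classical results.

\begin{theorem}[Corr\'adi--Hajnal~\cite{CH}]\label{CH}
A graph of order $3k$ with minimum degree at least $2k$ has a $K_3$-factor.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main} from Theorem~\ref{robust}]
Let $n=3k+r$ with $0\le r\le2$, and assume only that $\delta(G)\ge(2n-1)/3$. We need a tiling. If $r=0$, then $\delta(G)\ge2k$ and Theorem~\ref{CH} applies. Otherwise $\delta(G)\ge 2k+1$. If $r=1$, apply Theorem~\ref{CH} after deleting a vertex. If $r=2$, apply it after adding a vertex adjacent to all others, and then delete this vertex.
\end{proof}

The next result is the theorem of Erd\H os on complete $s$-partite subgraphs of dense $s$-uniform hypergraphs, applied to $s$ disjoint copies of the ground set.

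\begin{theorem}[Erd\H os~\cite{E}]\label{box}
Fix positive integers $s,t$ and a real $c>0$, and let $\T$ be a set of sufficiently large size $k$. Every subset of $\T^s$ with at least $ck^s$ elements contains a product $\T_1\times\dots\times\T_s$ with $|\T_1|=\dots=|\T_s|=t$.
\end{theorem}

One standard inequality covers all our random choices.

\begin{lemma}\label{azuma}
Let $\pi_i:A_i\to B_i$ be independent, uniformly random injections between finite sets, and let $N=\sum_i|A_i|$. Suppose that $f=f(\pi_1,\pi_2,\dots)$ changes by at most $c$ when one $\pi_i$ is composed with a transposition of $B_i$. Then for $\lambda>0$,
\[
\Pr(|f-\E f|\ge\lambda)\le 2e^{-\lambda^2/(2c^2N)}.
\]
\end{lemma}

\begin{proof}
Reveal the $N$ values one at a time. At each step, transposing two possible next values gives a bijection between the corresponding continuations. Hence the martingale of conditional expectations has differences at most $c$, and Azuma's inequality~\cite{AS} applies.
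\end{proof}

Both cases begin by passing to a random part of the tiling.

\begin{lemma}\label{sample}
There is an $s_0$ with the following property. Let $G$ have order $n$, minimum degree at least $0.66n$, and a tiling with $k$ triangles and remainder $W$. If $s_0\le s\le k$, then for at least half of the sequences $(T_1,\dots,T_s)$ of distinct triangles of the tiling, the graph $G_0=G[W\cup T_1\cup\dots\cup T_s]$ satisfies $\delta(G_0)\ge0.655\,v(G_0)$.
\end{lemma}

\begin{proof}
Choose the sequence at random, condition on $T_i$, and let $v\in W\cup T_i$. Then $v$ has at least $1.98k-5$ neighbors in the other $k-1$ triangles of the tiling. Its expected number of neighbors in the other $s-1$ chosen triangles is therefore at least
\[
\frac{s-1}{k-1}(1.98k-5)\ge1.98s-5.
\]
By Lemma~\ref{azuma}, with probability $1-e^{-\Omega(s)}$ it has at least $1.97s\ge0.655(3s+2)$ neighbors there. Take a union bound over the at most five vertices of $W\cup T_i$, and then over $i$.
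\end{proof}

From now on $H$ and $G$ satisfy the hypotheses of Theorem~\ref{robust}, $F$ is the union of the components of $H$ other than triangles, and $m=v(F)$. Note that $m\equiv n\pmod 3$. It suffices to find a copy of $F$ in $G$ whose removal leaves a graph with a $K_3$-factor.

\section{Embedding when the non-triangle part is large}\label{large}

\begin{proposition}\label{largeprop}
There is an absolute constant $m_0$ such that $H\subset G$ whenever $m\ge m_0$.
\end{proposition}

Throughout this section $m$ is sufficiently large. We find an independent set $I$ that breaks $F$ into small pieces, prepare places for these pieces in the host graph, fill the places randomly, and finally embed $I$.

\subsection{The structure of $F$}

\begin{lemma}\label{structure}
The graph $F$ has an independent set $I$ with the following properties.
\begin{itemize}
\item[(1)] Every component of $F-I$ has some number $j\le4$ of vertices, and these can be numbered $1,\dots,j$ so that all its edges are among $12$, $13$, $23$, $14$.
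\item[(2)] Every $x\in I$ has at most two neighbors, and no two of them lie in the same component of $F-I$.
\item[(3)] $|I|\ge m/9$.
\end{itemize}
\end{lemma}

\begin{proof}
Call a vertex \emph{big} if its degree is at least 3. The neighbors of a big vertex have degree at most 2. As no triangle is a component, every triangle has one vertex of degree 3 and two of degree 2. Let $L$ be the set of vertices that are not big and lie in no triangle, and let $I$ be a largest independent subset of $L$. Every vertex of $L-I$ has a neighbor in $I$, hence at most one neighbor outside $I$.

Let $C$ be a component of $F-I$. If $C$ has no big vertex, then it meets no triangle, since triangles avoid $I$. So $V(C)\subset L-I$ and $v(C)\le2$. Now let $v$ be a big vertex of $C$. If $\deg(v)=4$, then its neighbors are leaves, they all belong to $I$, and $v(C)=1$. If $\deg(v)=3$, then each neighbor of $v$ in $C$ either belongs to $L-I$ or lies in a triangle with $v$. Thus $C$ is a star with center $v$ and at most three leaves, with at most one extra edge. This proves (1).

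Suppose that $x\in I$ has neighbors $y\ne z$ in $C$. They are not adjacent, so they are both neighbors of a big vertex $v$ of $C$. Then $N(y)=N(z)=\{v,x\}$, and $y,z\in L$ because $x$ lies in no triangle. Now $I-x+y+z$ is a larger independent subset of $L$. This contradiction proves (2).

Every big vertex has a neighbor in $L$. Hence every component of $F$ meets $L$, and by maximality it meets $I$. So every component of $F-I$ sends an edge to $I$. There are thus at most $2|I|$ such components, and $m\le|I|+4\cdot2|I|$.
\end{proof}

\subsection{Preparing the host graph}

Apply Lemma~\ref{sample} with $s=\lfloor m/3\rfloor$. We obtain a graph $G_0$ of order $m$ with a tiling, in which every vertex misses at most $0.345m$ vertices. The rest of $G$ has a $K_3$-factor, so our task is to show that $F\subset G_0$. We work in $G_0$ until the end of the section. A non-empty set $S\subset V(G_0)$ is \emph{fair} if every vertex of $G_0$ misses at most $0.35|S|$ vertices of $S$.

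For $1\le j\le4$, let $n_j$ be the number of $j$-vertex components of $F-I$ plus $\lceil m^{3/4}\rceil$. Then $\sum_j jn_j\le0.9m$ by Lemma~\ref{structure}(3).

\medskip
\noindent\textbf{Step 1.} List the triangles of the tiling in random order, and the vertices of each triangle in random order. For $i=1,2,3$, let $V_{3,i}$ consist of the $i$th vertices of the first $n_3$ triangles, and let $V_{4,i}$ consist of the $i$th vertices of the next $n_4$ triangles. Let $V_{4,4},V_{2,1},V_{2,2},V_{1,1}$ be the next segments of the list of vertices, of lengths $n_4,n_2,n_2,n_1$. All other vertices, including the remainder $W$, form a set $U_0$ with $|U_0|\ge m/10$.

Let $S$ be one of these eleven sets, so $|S|\ge m^{3/4}$. Each place in the list holds a uniformly random vertex of $G_0-W$. Hence a given vertex misses at most $0.345|S|+3$ vertices of $S$ in expectation. By Lemma~\ref{azuma}, it misses at most $0.347|S|$ of them with probability $1-e^{-\Omega(\sqrt m)}$. Fix a list for which this holds for all vertices and all eleven sets. In particular, these sets are fair.

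\medskip
\noindent\textbf{Step 2.} The bipartite graph between $V_{2,1}$ and $V_{2,2}$ is balanced, and each of its vertices is adjacent to more than half of the other side. So it has a perfect matching by Hall's theorem. The same holds for $V_{4,1}$ and $V_{4,4}$. These matchings and the triangles partition $V_{j,1}\cup\dots\cup V_{j,j}$ into $n_j$ tuples $(v_1,\dots,v_j)$ with $v_i\in V_{j,i}$, in which all the pairs $v_1v_2$, $v_1v_3$, $v_2v_3$, $v_1v_4$ that are defined are edges. Call these tuples \emph{$j$-slots}.

\subsection{A random embedding of $F-I$}

For each $j$ independently, take a uniformly random injection from the $j$-vertex components of $F-I$ to the $j$-slots. Send the $i$th vertex of a component to the $i$th vertex of its slot. By Lemma~\ref{structure}(1) this is an embedding $\varphi$ of $F-I$. The set $U$ of uncovered vertices has size $|I|$. It consists of $U_0$ and $O(m^{3/4})$ further vertices, so it is fair for every outcome.

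A vertex of $G_0$ is a \emph{candidate} for $x\in I$ if it is adjacent to $\varphi(y)$ for every neighbor $y$ of $x$. For $Z\subset V(G_0)$, let $g(Z)$ be the number of vertices of $I$ that have a candidate in $Z$. Transposing two slots moves at most 8 vertices of $F$, so it changes $g(Z)$ by at most 32. By Lemma~\ref{azuma}, the inequality
\begin{equation}\label{conc}
g(Z)\ge\E g(Z)-0.001|I|
\end{equation}
fails with probability $e^{-\Omega(m)}$. There are at most $m^{\sqrt m+1}$ sets $Z$ with $|Z|\le\sqrt m$. Hence we can fix $\varphi$ so that \eqref{conc} holds for all of them.

\subsection{Completing the embedding}

The next lemma shows that these small sets are enough to verify Hall's condition.

\begin{lemma}\label{pairs}
Let $Y\subset U$ and $|Y|=\beta|U|$, where $0<\beta\le0.7$. There is a set $Z\subset Y$ with $|Z|\le\sqrt m$ and the following property. If $A$ and $B$ are fair sets, and $a\in A$, $b\in B$ are chosen uniformly and independently, then $a$ and $b$ have a common neighbor in $Z$ with probability at least $\beta+0.01$.
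\end{lemma}

\begin{proof}
If $\beta\le0.4$, let $Z$ be a single vertex of $Y$. The probability is at least $0.65^2>0.41$.

Let $\beta>0.4$. As $U$ is fair, every vertex misses at most $(0.35/\beta)|Y|$ vertices of $Y$. By Lemma~\ref{azuma}, applied to a random subset of size $\lfloor\sqrt m\rfloor$, there is a set $Z\subset Y$ of this size in which every vertex misses at most
\[
(0.35/\beta+0.001)|Z|<|Z|
\]
vertices. Call $(a,b)$ \emph{bad} if $a$ and $b$ have no common neighbor in $Z$. Every $a$ has a neighbor in $Z$, which $b$ must miss if the pair is bad. So for each fixed $a$ the pair is bad with probability at most $0.35$. This settles the case $\beta\le0.64$.

If $\beta>0.64$, then every vertex misses at most $0.55|Z|$ vertices of $Z$. So in a bad pair $a$ misses at least $0.45|Z|$ of them. Since $A$ is fair, $a$ misses at most $0.35|Z|$ of them in expectation, and by Markov's inequality it misses at least $0.45|Z|$ with probability at most $7/9$. Hence the pair is bad with probability at most $0.35\cdot7/9<0.28$. As $\beta\le0.7$, we are done.
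\end{proof}

\begin{proof}[Proof of Proposition~\ref{largeprop}]
Since $I$ is independent, it remains to choose distinct candidates in $U$ for its vertices. As $|U|=|I|$, by Hall's theorem it is enough to show that $g(Y)\ge|Y|$ for every non-empty $Y\subset U$. Write $|Y|=\beta|U|$. Any two vertices together miss at most $0.7|U|$ vertices of $U$, so $g(Y)=|I|$ if $\beta>0.7$.

Otherwise take $Z$ from Lemma~\ref{pairs}. We keep this set fixed and estimate the number $\E g(Z)$ in \eqref{conc}. Let $x\in I$ have two neighbors. In the random embedding their images are uniform on two of the fair sets $V_{j,i}$, and by Lemma~\ref{structure}(2) they belong to different components. If these components have different orders, the images are independent. If both have order $j$, the images are distributed as independent choices conditioned on lying in different slots, an event of probability $1-1/n_j$. In either case $x$ has a candidate in $Z$ with probability at least $\beta+0.01-m^{-3/4}$. The same bound holds if $x$ has fewer neighbors, since we may impose additional constraints using independent random vertices of a fair set. Therefore
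\[
g(Y)\ge g(Z)\ge(\beta+0.009-m^{-3/4})|I|\ge|Y|. \qedhere
\]
\end{proof}

\section{Embedding when the non-triangle part is bounded}\label{bounded}

\begin{proposition}\label{boundedprop}
For every $m$ there is an $n_1(m)$ such that $H\subset G$ whenever $v(F)=m$ and $n\ge n_1(m)$.
\end{proposition}

We first place $F$ in a complete tripartite graph with nearly equal classes. We then rearrange the tiling on a bounded number of triangles, and repeat this rearrangement in parallel to free such a tripartite graph in $G$.

\subsection{Coloring $F$}

The following is a special case of a theorem of Kierstead and Kostochka~\cite{KK}. We include a direct proof.

\begin{lemma}\label{color}
Every graph $J$ with $\theta(J)\le5$ has a proper 3-coloring whose class sizes differ by at most one.
\end{lemma}

\begin{proof}
We use induction on $v(J)$. Such colorings of two disjoint graphs can be combined after permuting the colors, so assume that $J$ is connected and $v(J)\ge4$.

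Suppose that $J$ has a path on three vertices which, in some order, have at most $2$, $1$ and $0$ neighbors off the path. Then we color the rest by induction and greedily give these three vertices distinct colors. If $J$ has a leaf, any three-vertex path starting at the leaf will do. If $J$ has two adjacent vertices of degree 2, any three-vertex path starting with these two will do.

Otherwise every edge joins a vertex of degree 3 to one of degree 2. For some $p\ge1$ there are then $2p$ vertices of degree 3 and $3p$ of degree 2. Give color 1 to $\lceil5p/3\rceil$ vertices of degree 3. The other vertices of degree 3 number at most $p/3$, so they have at most $p$ neighbors. Give color 2 to $\lfloor5p/3\rfloor$ vertices of degree 2, including all these neighbors. The remaining vertices are independent and receive color 3.
\end{proof}

\subsection{Rearranging a tiling}

\begin{lemma}\label{retile}
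There is an $s_1$ with the following property. Let $G_0$ have a tiling with triangles $T_1,\dots,T_s$ and a remainder $W$ of size $r$, where $s\ge s_1$, and let $\delta(G_0)\ge0.655\,v(G_0)$. Then there is a triangle $x_1x_2x_3$, with vertices in three different $T_i$, such that both
\[
G_0-W-\{x_1,x_2,x_3\}\qquad\text{and}\qquad G_0-\{x_a:1\le a\le r\}
\]
have $K_3$-factors.
\end{lemma}

\begin{proof}
Call an edge \emph{old} if it lies inside some $T_i$. Let $\T'$ be a $K_3$-factor of $G_0-W$ with as few old edges as possible. A triangle of $\T'$ is \emph{good} if it has no old edge, that is, if it meets three different $T_i$. Let $q$ be the number of triangles of $\T'$ that are not good. The \emph{partners} of a vertex $x\notin W$ are the other two vertices of its triangle in $\T'$, and $x$ is \emph{marked} if an old edge joins it to a partner. A triangle that is not good has at least two marked vertices.

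For $u\in V(G_0)$ and $x\notin W$, write $u\to x$ if $u$ is joined to both partners of $x$ by edges that are not old. Every vertex misses at most $1.035s+1$ vertices and lies on at most two old edges. Consequently each of the following subsets of $V(G_0)-W$ has at least $3s-2(1.035s+3)\ge0.92s$ elements:
\begin{itemize}
\item for each $u\in V(G_0)$, the set of all $x$ with $u\to x$;
\item for each $x\notin W$, the set of all $u\notin W$ with $u\to x$;
\item the set of vertices adjacent to every vertex of $W$.
\end{itemize}
Form a set $X$ by picking one vertex from each triangle of $\T'$, uniformly and independently. By Lemma~\ref{azuma} we can fix $X$ so that it meets each of these $O(s)$ sets in at least $0.3s$ vertices, and so that the set $M$ of its marked vertices satisfies
\[
|M|\ge 2q/3-0.01s.
\]

Let $D$ be the digraph defined by $\to$ on $X$, with loops allowed. Given a directed cycle of $D$, we can move each of its vertices to the place of its successor. The vertices of $X$ lie in different triangles, so this produces a $K_3$-factor. It removes all edges between the moved vertices and their former partners, and it introduces no old edge. By the choice of $\T'$, \emph{no marked vertex lies on a cycle of $D$}.

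A strong component of $D$ is a \emph{sink} if no arc leaves it, and a \emph{source} if no arc enters it. By the choice of $X$, every sink and every source has at least $0.3s$ vertices. All its vertices therefore lie on cycles, so it is disjoint from $M$.

\begin{claim}\label{goodclaim}
Every sink and every source contains a vertex of a good triangle.
\end{claim}

\begin{proof}[Proof of the Claim]
If a sink or source $S$ does not, then
\[
q\ge|M|+|S|\ge2q/3+0.29s.
\]
Hence $q\ge0.87s$ and $|M|\ge0.57s$. In particular $M\neq\emptyset$, so $D$ is not strongly connected. It therefore has a sink and a source that are disjoint from each other and from $M$. This gives $s=|X|\ge0.57s+0.3s+0.3s$, a contradiction.
\end{proof}

We take $x_1x_2x_3$ to be a suitable good triangle of $\T'$. The other triangles of $\T'$ form the first required factor. If $r=0$, any good triangle will do.

Let $r=1$ and $W=\{w\}$. Choose $y_1\in X$ with $w\to y_1$. Some sink can be reached from $y_1$, so by Claim~\ref{goodclaim} there is a path $y_1\to\dots\to y_\ell$ in $D$, possibly with $\ell=1$, such that $y_\ell$ lies in a good triangle. Name this triangle $x_1x_2x_3$ with $x_1=y_\ell$. Move $w$ to the place of $y_1$, and $y_i$ to the place of $y_{i+1}$ for $i<\ell$. The result is a $K_3$-factor of $G_0-x_1$.

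Let $r=2$. Choose a vertex of $X$ adjacent to both vertices of $W$. It can be reached from some source, so it is the last vertex of a path $y_1\to\dots\to y_\ell$ such that $y_1$ lies in a good triangle. Name this triangle $x_1x_2x_3$ with $x_3=y_1$. Move $y_i$ to the place of $y_{i+1}$ for $i<\ell$, and form a triangle from $y_\ell$ and $W$. The result is a $K_3$-factor of $G_0-\{x_1,x_2\}$.
\end{proof}

\subsection{Completing the embedding}

\begin{proof}[Proof of Proposition~\ref{boundedprop}]
Write $m=3t+r$ and $n=3k+r$ with $0\le r\le2$. Let $\T$ be the set of triangles of a tiling of $G$, let $W$ be its remainder, and put $s=\max\{s_0,s_1\}$. Number the vertices of each triangle of $\T$. Then every sequence of $s$ distinct triangles, together with $W$, induces a labeled graph on $W\cup(\{1,\dots,s\}\times\{1,2,3\})$.

The number of possible labeled graphs is an absolute constant. By Lemma~\ref{sample}, some labeled graph $G_0$ with $\delta(G_0)\ge0.655\,v(G_0)$ arises from $\Omega(k^s)$ sequences. If $n$ is large in terms of $m$, Theorem~\ref{box} gives families
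\[
\T_i=\{T_i^0,T_i^1,\dots,T_i^t\}\subset\T\qquad(1\le i\le s)
\]
of $t+1$ triangles each, such that every sequence in $\T_1\times\dots\times\T_s$ yields $G_0$. These sequences have distinct entries, so the families are disjoint. For $0\le h\le t$, let $G^h$ be the copy of $G_0$ on $W\cup T_1^h\cup\dots\cup T_s^h$. Any two of these copies share only $W$.

Apply Lemma~\ref{retile} to $G_0$, and write $x_a^h$ for the copy of $x_a$ in $G^h$. Take a $K_3$-factor of $G^h-W-\{x_1^h,x_2^h,x_3^h\}$ for each $1\le h\le t$, a $K_3$-factor of $G^0-\{x_a^0:1\le a\le r\}$, and all triangles of $\T$ outside the families $\T_i$. These triangles are disjoint. They cover everything except the sets
\[
X_a=\begin{cases}
\{x_a^0,x_a^1,\dots,x_a^t\}&\text{if }1\le a\le r,\\
\{x_a^1,\dots,x_a^t\}&\text{if }r<a\le3.
\end{cases}
\]

For $a\ne b$, the vertices $x_a^h$ and $x_b^{h'}$ lie in triangles from different families. Some sequence in the product contains both of these triangles, and $x_ax_b$ is an edge of $G_0$, so $x_a^hx_b^{h'}$ is an edge of $G$. Thus $X_1,X_2,X_3$ are the classes of a complete tripartite subgraph of $G$. It has order $m$ and its class sizes differ by at most one, so it contains $F$ by Lemma~\ref{color}. Hence $H\subset G$.
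\end{proof}

Propositions~\ref{largeprop} and~\ref{boundedprop} prove Theorem~\ref{robust} for all $n\ge\max_{m<m_0}n_1(m)$, and with it Theorem~\ref{main}.

\end{document}
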